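\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Res}{Res}
\newcommand{\rmod}[1]{\mbox{\rm{Mod}--}{#1}}
\newcommand{\lmod}[1]{{#1}\mbox{--\rm{Mod}}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\PGF}{\mathcal{PGF}}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathbf D}

\begin{document}

\title[One-sided virtually Gorenstein rings]{Duality for cotorsion triples, and a noetherian ring that is virtually Gorenstein on one side only}
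\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An artin algebra is right virtually Gorenstein if and only if it is left virtually Gorenstein. We show that this symmetry fails for two-sided noetherian rings. We construct a countable left and right noetherian ring over which all Gorenstein projective modules, on either side, are projective and all Gorenstein injective right modules are injective, but some Gorenstein injective left module is not injective. Thus the Gorenstein projective and Gorenstein injective modules form a balanced pair on exactly one side.

In contrast, we prove that hereditary cotorsion triples are left-right symmetric over every ring. They are classified by the thick definable classes containing all projective and all injective modules, and character duality gives a bijection between the triples of right modules and those of left modules.
\end{abstract}


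\maketitle

\section{Introduction}

This paper concerns left-right symmetry of balance in Gorenstein homological algebra. Let $\GP$ and $\GI$ be the classes of Gorenstein projective and Gorenstein injective right modules over a ring $R$. The ring is \emph{right virtually Gorenstein} if $\GP^{\perp_1}={}^{\perp_1}\GI$. The notion is due to Beligiannis and Reiten \cite{BR} for artin algebras. It was later studied for commutative noetherian rings in \cite{ZAD}, and for general rings in \cite{DLW}. Estrada, Hu and Trlifaj \cite{EHT} have recently shown that, over any ring, it is equivalent to the pair $\GP\times\GI$ being balanced. It is also equivalent to $\GP$ and $\GI$ being the end terms of a hereditary cotorsion triple.

For artin algebras the side does not matter, by a theorem of Beligiannis \cite[\S8]{B}. To our knowledge, it was not known whether the same is true for noetherian rings, or even for arbitrary rings. We settle this question, and we determine a form of the symmetry that holds in general.

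The positive result concerns cotorsion triples. By \cite{EHT}, the middle term of a hereditary cotorsion triple is a thick definable class containing all projective and injective modules. We prove the converse. We deduce that over any ring, the hereditary cotorsion triples of right modules correspond bijectively to those of left modules (Theorem~\ref{duality}). In particular, if $R$ is right virtually Gorenstein, then the projectively coresolved Gorenstein flat \emph{left} modules are part of a balanced pair (Corollary~\ref{half}).

Our main result is that the full symmetry fails: \emph{there is a countable left and right noetherian ring which is right, but not left, virtually Gorenstein} (Theorem~\ref{main}). Among the six classes of Gorenstein projective, flat and injective modules, right and left, over this ring, only the class of Gorenstein injective left modules differs from its classical counterpart. That class is not the right-hand class of any balanced pair (Corollary~\ref{nopartner}).

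The closest earlier examples are those of Hua, Li and Zhang \cite{HLZ}. They showed that over a noetherian ring, even a commutative one, the character module of a Gorenstein injective module need not be Gorenstein flat. By Corollary~\ref{half}, such a failure is necessary for a countable noetherian ring to be virtually Gorenstein on one side only. It is not sufficient, as the commutative case shows. We also need complete control of the Gorenstein modules on the other side.

The source of the asymmetry is elementary. A locally nilpotent operator is not invertible on any non-zero invariant subspace. On the other hand, multiplication by $t$ on a space $U[[t]]$ of power series is invertible on the quotient $U[[t]]/U[t]$. The difficulty is to express these two infinitary conditions inside a ring that is noetherian on both sides. We express them as the solvability of a difference equation with right-hand side $1/(s-1)$. We then encode this equation in a ring by a variant of the idealizer construction \cite{Rob,Rog}.

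Section~\ref{prelim} collects the background. Section~\ref{triples} treats cotorsion triples and their duals. In Section~\ref{construction}, we construct noetherian rings whose Gorenstein modules are governed by a given morphism of bimodules. Section~\ref{example} applies this construction to prove the main theorem. The proof of that theorem does not use Section~\ref{triples}.

\section{Preliminaries}\label{prelim}

We write $\rmod R$ and $\lmod R$ for the categories of right and left $R$-modules, and $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. Modules are right modules unless stated otherwise. \emph{Noetherian} means left and right noetherian. The symbol $\perp_1$ denotes orthogonality with respect to $\Ext^1_R$. For approximations and cotorsion pairs, we refer to \cite{EJ,GT}, and for balanced pairs to \cite{Chen,EHT}.

\subsection{Definable classes}

A class of modules is \emph{definable} if it is closed under direct products, direct limits and pure submodules. A definable class $\W\subseteq\rmod R$ is preenveloping and closed under pure quotients. Its \emph{dual}
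$$\W^d=\{N\in\lmod R\mid N^+\in\W\}$$
is definable, and $M\in\W$ if and only if $M^+\in\W^d$. In particular, $\W^{dd}=\W$. See \cite[\S3.4]{P} for these facts.

A class is \emph{thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two.

\subsection{Gorenstein modules and cotorsion triples}

An exact complex $Q$ of projective modules is \emph{totally acyclic} if $\Hom_R(Q,X)$ is exact for each projective module $X$. The cycles of such complexes are the \emph{Gorenstein projective} modules. Totally acyclic complexes of injective modules and \emph{Gorenstein injective} modules are defined dually.

The class $\GF$ of \emph{Gorenstein flat} modules consists of the cycles of the exact complexes of flat modules that stay exact after tensoring with any injective left module. Replacing flat modules by projective ones in this definition gives the class $\PGF$ of \cite{SS}. A subscript $\ell$ indicates the corresponding classes of left modules.

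By \cite[Theorems 4.4 and 4.11]{SS}, $\PGF\subseteq\GP$, and each $G\in\GF$ fits in an exact sequence
\begin{equation}\label{gf}
0\to G\to F\to L\to0\qquad\text{with $F$ flat and $L\in\PGF$.}
\end{equation}

A countable ring has pure global dimension $\le1$, so its flat modules have projective dimension $\le1$ \cite{JL}. We record a well-known consequence.

\begin{lemma}\label{countable}
Let $R$ be a countable noetherian ring and $Q$ be a totally acyclic complex of projective modules. Then $Q\otimes_RX$ is exact for each injective left module $X$. In particular, $\GP=\PGF$.
\end{lemma}
\begin{proof}
The module $X^+$ is flat, so it has finite projective dimension. Hence $(Q\otimes_RX)^+\cong\Hom_R(Q,X^+)$ is exact.
\end{proof}

A \emph{hereditary cotorsion triple} is a triple $(\mathcal A,\W,\mathcal B)$ such that $(\mathcal A,\W)$ and $(\W,\mathcal B)$ are hereditary cotorsion pairs. The following facts are from \cite[\S3]{EHT}.

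\begin{lemma}\label{eht}
Let $R$ be a ring.
\begin{enumerate}
\item Each hereditary cotorsion triple $(\mathcal A,\W,\mathcal B)$ is complete. The class $\W$ is thick and definable, $\mathcal A\subseteq\PGF$, $\mathcal B\subseteq\GI$, and the pair $\mathcal A\times\mathcal B$ is balanced.
\item $R$ is right virtually Gorenstein if and only if $\GP\times\GI$ is balanced, if and only if $(\GP,\GP^{\perp_1},\GI)$ is a hereditary cotorsion triple. In this case, $\GP=\PGF$.
\item If $\mathcal F\times\mathcal G$ is balanced and ${}^{\perp_1}\mathcal G$ contains all direct products of projective modules, then ${}^{\perp_1}\mathcal G$ is closed under direct products.
\end{enumerate}
\end{lemma}

\subsection{Differential modules}\label{diff}

We fix a countable field $k$ of characteristic $2$, which allows us to dispense with signs and gradings. \emph{Algebra} means countable $k$-algebra. Bimodules are $k$-central, and $\otimes=\otimes_k$. We call an algebra \emph{regular} if it is noetherian of finite global dimension.

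A \emph{differential algebra} is an algebra $H$ with a $k$-linear derivation $d$ such that $d^2=0$. A \emph{differential $H$-module} is an $H$-module with a square-zero operator $d$ satisfying the Leibniz rule. Ordinary algebras are given the zero differential. Homology, homotopies, cones, and the differentials on $\Hom_H$ and $\otimes_H$ are defined as for complexes. So is the derived category $\D(H)$, which is triangulated with identity suspension. A differential module is \emph{$H$-projective} (\emph{$H$-injective}) if its underlying $H$-module is projective (injective).

We will use the following standard facts for an ordinary regular algebra $A$.
\begin{itemize}
\item An acyclic differential module which is $A$-projective or $A$-injective is contractible. Indeed, its module of cycles is its own syzygy or cosyzygy.
\item Consequently, each acyclic differential module has a finite resolution and a finite coresolution by contractible ones. Hence the morphisms in $\D(A)$ from an $A$-projective module, or to an $A$-injective module, are just homotopy classes.
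\item If $A$ is hereditary, then each differential module $V$ is isomorphic in $\D(A)$ to its homology. Indeed, the cone of a projective resolution $Q_1\hookrightarrow Q_0$ of the homology maps quasi-isomorphically to $V$.
\end{itemize}

For a differential algebra $H$, put
$$\Lambda=H\oplus H\varepsilon,\qquad \varepsilon^2=0,\qquad \varepsilon h+h\varepsilon=d(h).$$
The right (left) $\Lambda$-modules are exactly the differential right (left) $H$-modules. The next lemma is a version of the familiar description of Gorenstein modules over the dual numbers, cf.\ \cite{RZ}.

\begin{lemma}\label{dual-numbers}
Let $H$ be a regular differential algebra.
\begin{enumerate}
\item Let $Q$ be a totally acyclic complex of projective $\Lambda$-modules and $Z$ be one of its cycles. Then $Z$ is $H$-projective, and $Q$ is contractible if and only if $Z$ is. For each left $\Lambda$-module $F$, the complex $Q\otimes_\Lambda F$ is exact if and only if $Z\otimes_HF$ is acyclic.
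\item The cycles $Y$ of totally acyclic complexes $J$ of injective $\Lambda$-modules are exactly the $H$-injective differential modules. The complex $J$ is contractible if and only if $Y$ is. For each $\Lambda$-module $F$, the complex $\Hom_\Lambda(F,J)$ is exact if and only if $\Hom_H(F,Y)$ is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\Lambda$-modules $Z\otimes_H\Lambda$ and $\Hom_H(\Lambda,Z)$ are isomorphic to the cone of the identity of $Z$. So the projective (injective) $\Lambda$-modules are the contractible $H$-projective ($H$-injective) ones. As $H$ has finite global dimension, the cycles of $Q$ are $H$-projective and those of $J$ are $H$-injective. The claims on contractibility follow.

Let $Y$ be $H$-injective. The total differential on $\Hom_H(\Lambda,Y)$ is a square-zero endomorphism of this injective $\Lambda$-module, with kernel $Y$. Let $J_Y$ be the resulting $1$-periodic complex. Then $\Hom_\Lambda(F,J_Y)$ is the $1$-periodic complex given by $\Hom_H(F,Y)$. It is exact for contractible $F$, so $J_Y$ is totally acyclic. Totally acyclic complexes with a common cycle are homotopy equivalent up to shift, and (2) follows. The same argument with $Z\otimes_H\Lambda$ gives (1).
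\end{proof}

\section{Cotorsion triples and their duals}\label{triples}

We start with a lemma on special preenvelopes. The first step of its proof adapts Neeman's construction of adjoints from approximations \cite[\S1]{N}.

\begin{lemma}\label{special}
Let $\W\subseteq\rmod R$ be a thick definable class containing all projective and all injective modules. Then $\W$ is special preenveloping.
\end{lemma}
\begin{proof}
Let $M\subseteq W$ be a $\W$-preenvelope and put $L=W/M$. Let $g:W\to L\to W_1$ be induced by a $\W$-preenvelope of $L$, and let $p:Q\to W_1$ be an epimorphism with $Q$ projective. The pullback $W_2\subseteq W\oplus Q$ of $g$ and $p$ belongs to $\W$. So the map $m\mapsto(m,0)$ extends to a map $(e,\pi):W\to W_2$. Thus $e$ is the identity on $M$, $\pi(M)=0$, and $ge=p\pi$. Denote by $\bar e:L\to L$ and $\bar\pi:L\to Q$ the induced maps.

Fix $X\in\W$. Each $t:W\to X$ with $t(M)=0$ factors through $g$, whence
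\begin{equation}\label{factor}
te\text{ factors through }\pi .
\end{equation}

We claim that $\Ext^1_R(\bar e,X)=0$. The group $\Ext^1_R(L,X)$ is the subgroup of $\Ext^1_R(W,X)$ consisting of the classes $\xi$ that vanish on $M$. Represent such a $\xi$ by $0\to X\to X'\xrightarrow{q}W\to0$. The inclusion of $M$ lifts to $X'\in\W$, and the lift extends to some $s:W\to X'$. Then $t=1-qs$ kills $M$, and $\xi e=\xi te$. By \eqref{factor}, applied with $W$ in place of $X$, the map $te$ factors through $Q$. So $\xi e=0$, as claimed.

Consider the direct system of the modules $W\oplus Q^n$ $(n<\omega)$ with the maps $(w,y)\mapsto(ew,y,\pi w)$. Put $L_n=L\oplus Q^n$. In the limit, we get an exact sequence
$$0\to M\to W_\infty\to L_\infty\to0$$
with $W_\infty\in\W$ and $L_\infty=\varinjlim L_n$. There is also an exact sequence
$$0\to{\varprojlim}^1\Hom_R(L_n,X)\to\Ext^1_R(L_\infty,X)\to\varprojlim\Ext^1_R(L_n,X)\to0.$$
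Its right-hand term vanishes by the claim.

For $m>n$, the image of $\Hom_R(L_m,X)$ in $\Hom_R(L_n,X)$ consists of the maps whose restriction to $L$ factors through $\bar\pi$. One inclusion is \eqref{factor}. The other holds because the composite $L_n\to L_m\to Q^{n+1}$ is $(l,y)\mapsto(y,\bar\pi l)$. So the inverse system is Mittag-Leffler, and the left-hand term vanishes too. Thus $L_\infty\in{}^{\perp_1}\W$.
\end{proof}

\begin{theorem}\label{duality}
Let $R$ be any ring. Then there are bijective correspondences between
\begin{enumerate}
\item hereditary cotorsion triples in $\rmod R$,
\item thick definable classes $\W\subseteq\rmod R$ containing all projective and all injective modules, and
\item hereditary cotorsion triples in $\lmod R$.
\end{enumerate}
The triples corresponding to $\W$ have the middle terms $\W$ and $\W^d$, respectively.
\end{theorem}
\begin{proof}
A triple as in (1) is determined by its middle term, which is as in (2) by Lemma~\ref{eht}(1). Conversely, let $\W$ be as in (2). By Lemma~\ref{special} and closure under direct summands, $({}^{\perp_1}\W,\W)$ is a cotorsion pair. By \cite[Theorem 3.4]{HJ}, a class that contains $R$ and is closed under extensions, direct sums, pure submodules and pure quotients is the left-hand class of a cotorsion pair. So $(\W,\W^{\perp_1})$ is a cotorsion pair as well. Both pairs are hereditary because $\W$ is thick.

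The definable class $\W^d$ is thick since $(-)^+$ is exact. It contains the projective left modules, as their character modules are injective. It contains the injective left modules, as they are direct summands of character modules of free modules. By symmetry, $\W\mapsto\W^d$ is a bijection between (2) and its analogue for left modules.
\end{proof}

\begin{corollary}\label{half}
Let $R$ be right virtually Gorenstein and put $\W=\GP^{\perp_1}$.
\begin{enumerate}
\item There is a hereditary cotorsion triple $(\PGF_\ell,\W^d,\mathcal B)$ in $\lmod R$. In particular, $\PGF_\ell\times\mathcal B$ is a balanced pair.
\item Assume that $R$ is left noetherian, $\GP_\ell=\PGF_\ell$, and $G^+\in\GF$ for each $G\in\GI_\ell$. Then $R$ is left virtually Gorenstein.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Theorem~\ref{duality} gives a triple $(\mathcal A,\W^d,\mathcal B)$, and $\mathcal A\subseteq\PGF_\ell$ by Lemma~\ref{eht}(1). Let $Q$ be a complex of projective left modules as in the definition of $\PGF_\ell$. Then $Q^+$ is a totally acyclic complex of injective modules. As $\W={}^{\perp_1}\GI$, the complex $W\otimes_RQ$ is exact for each $W\in\W$. By \cite[Theorem A.6]{BGH}, applied to the dual definable classes $\W$ and $\W^d$, this is equivalent to the exactness of $\Hom_R(Q,N)$ for each $N\in\W^d$. So the cycles of $Q$ lie in $\mathcal A$.

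(2) It remains to prove that $\GI_\ell\subseteq\mathcal B$. For $G\in\GI_\ell$, take an exact sequence $0\to B\to N\to G\to0$ with $N\in\W^d$ and $B\in\mathcal B\subseteq\GI_\ell$. Then $N\in\GI_\ell$, so $N^+\in\GF\cap\W$. The sequence \eqref{gf} for $N^+$ splits, so $N^+$ is flat and $N$ is injective. Since $\mathcal B$ is coresolving, $G\in\mathcal B$.
\end{proof}

\section{Noetherian rings with prescribed Gorenstein modules}\label{construction}

We keep the conventions of \S\ref{diff}. If a bimodule $F$ is finitely generated projective over a specified ordinary algebra $A$, we write $F^\vee=\Hom_A(F,A)$.

Our first step is to impose orthogonality conditions on differential modules by means of a matrix ring.

\begin{proposition}\label{matrix}
Let $H$ be a regular differential algebra, and $\Gamma$, $\Delta$ be regular algebras. Let $M$ be a differential $\Gamma$-$H$-bimodule and $N$ a differential $H$-$\Delta$-bimodule. Assume that both are finitely generated over $H$, and finitely generated projective over $\Gamma$ and $\Delta$, respectively. Then
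$$R=\begin{pmatrix}\Gamma&M&0\\0&\Lambda&N\\0&0&\Delta\end{pmatrix},\qquad\text{with }MN=0,$$
is a countable noetherian ring with the following properties.
\begin{enumerate}
\item If $\GP$ contains a non-projective module, then there is a non-contractible $H$-projective differential right module $Z$ such that $Z\otimes_H(M^\vee\oplus N)$ is acyclic.
\item $\GI$ contains a non-injective module if and only if there is a non-contractible $H$-injective differential right module $Y$ such that $\Hom_H(M\oplus N^\vee,Y)$ is acyclic.
\item $\GI_\ell$ contains a non-injective module if and only if there is a non-contractible $H$-injective differential left module $Y$ such that $\Hom_H(M^\vee\oplus N,Y)$ is acyclic.
\end{enumerate}
\end{proposition}
\begin{proof}
The ring $R$ is finitely generated on both sides over its noetherian subring $\Gamma\times\Lambda\times\Delta$, so it is noetherian. Let $i_1,i_2,i_3$ be the diagonal idempotents.

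(1) Let $Q$ be a non-contractible totally acyclic complex of projective $R$-modules. It has a degreewise split filtration by subcomplexes whose factors, from the bottom, are
$$Q_1\otimes_\Gamma i_1R,\qquad Q_2\otimes_\Lambda i_2R,\qquad Q_3.$$
Here $Q_1,Q_2,Q_3$ are complexes of projective modules over $\Gamma,\Lambda,\Delta$.

The complex $Q_1=Qi_1$ is exact, hence contractible. Each projective $\Delta$-module $X$ is a projective $R$-module, so $\Hom_\Delta(Q_3,X)=\Hom_R(Q,X)$ is exact. As $\Delta$ has finite global dimension, the same holds for all $\Delta$-modules $X$, and $Q_3$ is contractible. So we may assume that $Q=Q_2\otimes_\Lambda i_2R$.

Since $i_2R=\Lambda\oplus N$, the complexes $Q_2$ and $Q_2\otimes_\Lambda N$ are exact. Applying $\Hom_R(Q,-)$ to direct sums of copies of $i_2R$ shows that $Q_2$ is totally acyclic. For an injective left $\Gamma$-module $X$, Lemma~\ref{countable} gives the exactness of
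$$Q\otimes_R\Hom_\Gamma(i_1R,X)\cong Q_2\otimes_\Lambda M^\vee\otimes_\Gamma X.$$
Now $Q_2\otimes_\Lambda M^\vee$ consists of projective $\Gamma$-modules, and $\Gamma$ has finite injective dimension. Hence $Q_2\otimes_\Lambda M^\vee$ is exact. It remains to apply Lemma~\ref{dual-numbers}(1).

(2) A complex $J$ of injective $R$-modules has a degreewise split filtration whose factors, from the bottom, are
$$J_1,\qquad \Hom_\Lambda(Ri_2,J_2),\qquad \Hom_\Delta(Ri_3,J_3).$$
Here $J_1,J_2,J_3$ are complexes of injective modules over $\Gamma,\Lambda,\Delta$. Assume that $J$ is totally acyclic. Then $J_3=Ji_3$ is exact, hence contractible. Also, $\Hom_\Gamma(X,J_1)=\Hom_R(X,J)$ is exact for all injective $\Gamma$-modules $X$, hence for all $\Gamma$-modules. So $J_1$ is contractible.

It therefore suffices to consider the complexes $J=\Hom_\Lambda(Ri_2,J_2)$. Such a complex is contractible if and only if $J_2$ is. Since $Ri_2=M\oplus\Lambda$, it is exact if and only if $J_2$ and $\Hom_\Lambda(M,J_2)$ are exact.

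We have $\Hom_R(X,J)=\Hom_\Lambda(Xi_2,J_2)$. As $X$ runs over the injective $R$-modules, $Xi_2$ runs over the modules $X_2\oplus(X_3\otimes_\Delta N^\vee)$, where $X_2$ is injective over $\Lambda$ and $X_3$ is injective over $\Delta$. As $\Delta$ has finite global dimension, $\Hom_\Lambda(X_3\otimes_\Delta N^\vee,J_2)$ is exact for all injective $X_3$ if and only if it is exact for $X_3=\Delta$.

So $J$ is totally acyclic if and only if $J_2$ is totally acyclic and $\Hom_\Lambda(M\oplus N^\vee,J_2)$ is exact. Now apply Lemma~\ref{dual-numbers}(2).

(3) This is (2) for $R^{op}$, which has the same form, with the roles of $M$ and $N$ interchanged.
\end{proof}

The conditions we want to impose involve bimodules that are finitely generated on one side only. The second step brings them into the scope of Proposition~\ref{matrix}.

\begin{definition}\label{datum}
A \emph{vanishing problem} consists of
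\begin{itemize}
\item regular algebras $E$ and $C$, with $E$ finite dimensional;
\item a finite dimensional differential left $E$-module $N_0$;
\item differential $E$-$C$-bimodules $P_1,P_2$ which are finitely generated projective over $C$;
\item morphisms of differential bimodules $f_i:P_i\to P_i$ $(i=1,2)$ and $\varphi:P_1\to P_2$.
\end{itemize}
We require that $f_i$ and $f_i^\vee$ be injective, and that
\begin{itemize}
\item[$(*)$] $\Hom_C(f_i,X)$ and $f_i\otimes_CX'$ have finite dimensional kernels for all finitely generated right $C$-modules $X$ and left $C$-modules $X'$.
\end{itemize}
Put $K_i=\cone(f_i)$. The map $\varphi$, from the domain of $f_1$ to the codomain of $f_2$, defines a morphism $\bar\varphi:K_1\to K_2$. Put $N_0^*=\Hom_k(N_0,k)$. A non-acyclic differential $E$-module $V$ is called
\begin{enumerate}
\item a \emph{projective right solution} if it is an $E$-projective right module, $V\otimes_EN_0$ is acyclic, and $V\otimes_E\bar\varphi=0$ in $\D(C)$;
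\item an \emph{injective right solution} if it is an $E$-injective right module, $\Hom_E(N_0^*,V)$ is acyclic, and $\Hom_E(\bar\varphi^\vee,V)=0$ in $\D(C)$;
\item an \emph{injective left solution} if it is an $E$-injective left module, $\Hom_E(N_0,V)$ is acyclic, and $\Hom_E(\bar\varphi,V)=0$ in $\D(C^{op})$.
\end{enumerate}
\end{definition}

We associate a differential algebra $H$ with a vanishing problem. First, we add to each $P_i$ a direct summand $E\otimes C$ with zero differential, extending $f_i$ by the identity and $\varphi$ by zero. This changes $K_i$ only by a contractible summand, so it does not affect the solutions. Let
$$P=P_1\oplus P_2,\qquad f=\begin{pmatrix}f_1&0\\ \varphi&f_2\end{pmatrix},\qquad I=\{\gamma\in\End_C(P)\mid\gamma(P_2)\subseteq P_2\}.$$
We define $H=E\oplus I$, with
$$(r,\gamma)(r',\gamma')=(rr',\ r\gamma'+\gamma r'+\gamma f\gamma'),\qquad d(r,\gamma)=(0,d\gamma+\gamma d).$$
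Then $I$ is an ideal, and $E$ is both a subalgebra and the quotient $H/I$.

There are two differential $H$-$C$-bimodule structures on $P$. We keep the name $P$ for the one where $(r,\gamma)$ acts as $r+f\gamma$, and we write $P'$ for the one where it acts as $r+\gamma f$. Accordingly, we have sub-bimodules $P_2\subseteq P$ and $P_2'\subseteq P'$, with quotients $P_1$ and $P_1'$. The map $f:P'\to P$ is $H$-linear, and $I$ annihilates the cokernels of $f$, $f_2$, $f^\vee$ and $f_2^\vee$. Thus
$$K_2=\cone(P_2'\xrightarrow{f_2}P_2)\ \subseteq\ K=\cone(P'\xrightarrow{f}P)$$
are $H$-$C$-bimodules. As an $E$-$C$-bimodule, $K$ is the cone of $\bar\varphi$.

Let $e',e''\in I$ be $C$-linear projections of the added summands of $P_1$ and $P_2$, respectively, onto $1\otimes C$, extended by zero. They are orthogonal idempotents of $H$ killed by $d$, and
\begin{equation}\label{corners}
He'\cong P',\qquad He''\cong P_2',\qquad e'H\cong P_1^\vee,\qquad e''H\cong P^\vee.
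\end{equation}

Put $e=e'+e''$, and let $T$ be the algebra of upper triangular $2\times2$ matrices over $C$. The inclusion $\widetilde P=(P_2\subseteq P)$ is a finitely generated projective $T$-module, and $I=\End_T(\widetilde P)$. The map $e$ is a projection onto a free summand of rank one, and $ef=fe=e$. Hence
\begin{equation}\label{trace}
eHe=T,\qquad He=\widetilde P,\qquad eH=\Hom_T(\widetilde P,T),\qquad I=HeH\cong He\otimes_TeH.
\end{equation}
The multiplication $eH\times He\to T$ is $(\theta,y)\mapsto\theta(f(y))$. Note that $He$ and $eH$ are finitely generated projective over $T$. So $I$ is finitely generated projective over $H$ on both sides.

The algebra $H$ is a variant of an idealizer. Condition $(*)$ corresponds to the known criteria for idealizers to be noetherian, see \cite{Rob,Rog}.

\begin{lemma}\label{regular}
The algebra $H$ is regular.
\end{lemma}
\begin{proof}
If $X$ is a finitely generated right $T$-module, then $\Hom_T(f,X)$ is a triangular matrix whose diagonal entries are of the form in $(*)$. So its kernel is finite dimensional. The same applies to $f\otimes_TX'$ for finitely generated left $T$-modules $X'$.

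Let $(U_n)$ be an ascending chain of submodules of $eH$. As $T$ is noetherian, we may assume that all $U_ne$ equal the same right ideal $L$ of $T$. Then
$$\Hom_T(\widetilde P,L)\subseteq U_n\subseteq\{\theta\in eH\mid\theta f(\widetilde P)\subseteq L\}.$$
The quotient of the outer terms is the kernel of $\Hom_T(f,T/L)$, so the chain stabilizes. Similarly, a chain of submodules of $He$ eventually lies between $\widetilde PL$ and $f^{-1}(\widetilde PL)$ for a left ideal $L$ of $T$. The quotient of these is the kernel of $f\otimes_TT/L$. Thus $eH$ and $He$ are noetherian $H$-modules. By \eqref{trace}, $I$ is noetherian on both sides, and hence so is $H$.

Since $I$ is projective, the projective dimensions of $E$-modules over $H$ are bounded. For any $H$-module $Z$, the kernel and cokernel of $Ze\otimes_TeH\to Z$ are $E$-modules. The projective dimension of $Ze\otimes_TeH$ is at most the global dimension of $T$, which is finite. So $H$ has finite global dimension.
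\end{proof}

\begin{theorem}\label{realization}
For each vanishing problem, there is a countable noetherian ring $R$ with the following properties.
\begin{enumerate}
\item If there is no projective right solution, then all Gorenstein projective right $R$-modules are projective.
\item If there is no injective right solution, then all Gorenstein injective right $R$-modules are injective.
\item If there is an injective left solution, then some Gorenstein injective left $R$-module is not injective.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Proposition~\ref{matrix} to $H$ and
$$\Gamma=C,\qquad M=P_2^\vee,\qquad \Delta=C\times k,\qquad N=P_1'\oplus N_0.$$
By \eqref{corners}, $P_2^\vee$ and $P_1'$ are quotients of $e''H$ and $He'$. So $M$ and $N$ are finitely generated over $H$.

\smallskip
(1) Let $Z$ be as in Proposition~\ref{matrix}(1). Put $\Phi=Z\otimes_H-$ and $V=Z/ZI$. Then $\Phi(P_2)$, $\Phi(P_1')$ and $V\otimes_EN_0$ are acyclic. We will show that $V$ is a projective right solution.

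The composite $K_2\to K\to P'$ equals $K_2\to P_2'\to P'$. The functor $\Phi$ takes each of the latter two maps to a quasi-isomorphism. Hence $\Phi(K_2)\to\Phi(K)$ is a split monomorphism in $\D(C)$.

The epimorphism $K\to\Coker f$ has a contractible kernel, and $I$ annihilates $\Coker f$. So there are quasi-isomorphisms
$$\Phi(K)\longrightarrow V\otimes_E\Coker f\longleftarrow V\otimes_EK.$$
They are compatible with the analogous ones for $K_2$. Thus $V\otimes_EK_2\to V\otimes_EK$ is a split monomorphism in $\D(C)$. That is, $V\otimes_E\bar\varphi=0$.

Suppose that $V$ is acyclic, and hence contractible. Then $\Phi(K_2)$ is acyclic, and so are $\Phi(P_2')$ and $\Phi(P')$. By \eqref{corners}, the $T$-projective module $Ze$ is acyclic, hence contractible. So $ZI\cong Ze\otimes_TeH$ is contractible too. Applying $\Hom_H(Z,-)$ to $0\to ZI\to Z\to V\to0$, we see that $\Hom_H(Z,Z)$ is acyclic. So $Z$ is contractible, a contradiction.

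\smallskip
(2) Let $Y$ be as in Proposition~\ref{matrix}(2). Put $\Phi(F)=\Hom_H(F^\vee,Y)$ and $V=\Hom_H(E,Y)$. Then $\Phi(P_2)$, $\Phi(P_1')$ and $\Hom_E(N_0^*,V)$ are acyclic. The argument of (1), with the quasi-isomorphisms
$$\Phi(K)\longleftarrow\Hom_E(\Coker f^\vee,V)\longrightarrow\Hom_E(K^\vee,V),$$
shows that $\Hom_E(\bar\varphi^\vee,V)=0$ in $\D(C)$.

Suppose that $V$ is acyclic, and hence contractible. Then $\Phi(K_2)$ and $\Phi(K)$ are acyclic. It follows that $\Phi$ takes $P_2'$, $P'$, $P$ and $P_1$, in this order, to acyclic modules. By \eqref{corners}, the $T$-injective module $Ye$ is acyclic, hence contractible. So
$$Y/V\cong\Hom_H(I,Y)\cong\Hom_T(He,Ye)$$
is contractible too. Applying $\Hom_H(-,Y)$ to $0\to V\to Y\to Y/V\to0$ shows that $Y$ is contractible, a contradiction. Thus $V$ is an injective right solution.

\smallskip
(3) Let $V$ be an injective left solution. Put $Y_0=\Hom_E(H,V)$, and let $\widehat V$ be the cone of the natural map $Y_0\to\Hom_T(eH,eY_0)$. Then $\widehat V$ is $H$-injective, $\Hom_H(E,\widehat V)=V$, and $e\widehat V$ is contractible. By \eqref{corners}, the functor $\Hom_H(-,\widehat V)$ takes $P'$ and $P_2'$, and hence also $P_1'$, to acyclic modules. So we have quasi-isomorphisms
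$$\Hom_H(P,\widehat V)\longleftarrow\Hom_E(\Coker f,V)\longrightarrow\Hom_E(K,V),$$
and compatible ones for $P_2$ and $K_2$. As $\Hom_E(\bar\varphi,V)=0$, the restriction map
$$\Hom_H(P,\widehat V)\longrightarrow J:=\Hom_H(P_2,\widehat V)$$
is a split epimorphism in $\D(C^{op})$. Both modules are $C$-injective, so this map has a section up to homotopy. Let $\psi:P\otimes_CJ\to\widehat V$ be adjoint to such a section, and put $Y=\cone(\psi)$.

The module $P\otimes_CJ\cong\Hom_C(e''H,J)$ is $H$-injective, and hence so is $Y$. Moreover,
$$\Hom_H(F,P\otimes_CJ)\cong\Hom_C(e''F,J)$$
for each differential left $H$-module $F$. For $F=P_2$ this is $J$, and $\Hom_H(P_2,\psi)$ is homotopic to the identity. For $F=P_1'$, $N_0$ and $E$ it is zero. Therefore $\Hom_H(P_2\oplus P_1'\oplus N_0,Y)$ is acyclic, while $\Hom_H(E,Y)=V$ is not. In particular, $Y$ is not contractible, and Proposition~\ref{matrix}(3) applies.
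\end{proof}

\section{A one-sided virtually Gorenstein ring}\label{example}

We will now construct a vanishing problem that has an injective left solution, but no right solution of either kind. We choose $k$ so that it contains multiplicatively independent elements $p,q\ne0$. For example, take $k=\mathbb F_2(p)$ with $p$ transcendental, and $q=p+1$.

Let $\tau$ and $\sigma$ be the automorphisms of the rational function field $k(s)$ given by $\tau(s)=qs$ and $\sigma(s)=ps$. Consider the skew Laurent polynomial ring
$$B=k(s)[v^{\pm1};\tau],\qquad vh=\tau(h)v .$$
It is a left and right principal ideal domain. We extend $\sigma$ to $B$ by $\sigma(v)=v$, and put
$$b=v-1,\qquad g=\frac1{s-1}.$$

\begin{lemma}\label{B}
\begin{enumerate}
\item Multiplication by $b$ has a finite dimensional kernel on each finitely generated right or left $B$-module.
\item There are $k$-linear maps $\rho_n:B\to k$ $(n\in\mathbb Z)$ vanishing on $bB+Bb$ such that $\rho_n\sigma=\rho_{n-1}$ and $\rho_n(g)=\delta_{n0}$. Each element of $B$ is killed by all but finitely many $\rho_n$.
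\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module $S=B/bB$ is one dimensional over $k(s)$, so it is simple. Its endomorphism ring is the fixed field of $\tau$, which is $k$. The kernel of $b$ on a right module $X$ is $\Hom_B(S,X)$. Since $\Hom_B(S,X)\otimes S$ embeds in $X$, this kernel is finite dimensional when $X$ is noetherian. The proof for left modules is the same.

(2) Put
$$\rho_n\Big(\sum_ih_iv^i\Big)=\sum_i\ \sum_{c\,\in\,p^{-n}q^{\mathbb Z}}\Res_{s=c}\Big(h_i\,\frac{ds}s\Big).$$
All claims follow because the form $ds/s$ is invariant under $\tau$ and $\sigma$, and the sets $p^{-n}q^{\mathbb Z}$ are pairwise disjoint.
\end{proof}

Let $C$ be the twisted Kronecker algebra
$$C=\begin{pmatrix}B&Bu\oplus Bx\\0&B\end{pmatrix},\qquad uh=hu,\quad xh=\sigma(h)x\quad(h\in B),$$
with the diagonal idempotents $c_1,c_2$. It is regular. We embed $B$ diagonally in $C$. Then $b$ commutes with $c_1,c_2,u,x$, and it is a non-zero-divisor in $C$.

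Let $E$ be the path algebra with two vertices $e_1,e_2$ and six arrows
$$z_0,z_1,z_2,z_3,z_4,y\in e_1Ee_2 .$$
An $m\times n$ matrix over $e_1Ee_2$ defines a homomorphism $(Ee_1)^m\to(Ee_2)^n$ of left modules. Thus it acts on rows over a right module, and on columns over a left module. Put
$$\iota=\begin{pmatrix}z_0&0\\0&z_0\end{pmatrix},\qquad a=\begin{pmatrix}y&0\\z_1&z_2\end{pmatrix},\qquad \tilde a=\begin{pmatrix}y&0&z_3\\z_1&z_2&z_4\end{pmatrix}.$$
Let $N_0$ be the direct sum of the cones of the homomorphisms $z_0$, $y$ and $\tilde a$.

For $2\times2$ matrices $\alpha,\alpha'$ over $e_1Ee_2$, consider the $E$-$C$-bimodule
$$P(\alpha,\alpha')=\big((Ee_1)^2\otimes c_2C\big)\oplus\big((Ee_2)^2\otimes c_1C\big).$$
We call the two summands its \emph{first} and \emph{second terms}. Its differential is the map $\alpha\otimes u+\alpha'\otimes x$ from the first term to the second, where $u$ and $x$ act by left multiplication. We define
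$$P_1=P(\iota,\iota)\oplus P(a,\iota),\qquad P_2=P(\iota,a)\oplus P(\iota,\iota),\qquad f_i=1\otimes b .$$
Finally, $\varphi=\varphi'\oplus\varphi''$, where each of
$$\varphi':P(\iota,\iota)\to P(\iota,a),\qquad \varphi'':P(a,\iota)\to P(\iota,\iota)$$
is the map $\iota\otimes gu$ from the first term of the domain to the second term of the codomain.

The ring $C$ is finitely generated over $B$ on both sides, so condition $(*)$ holds by Lemma~\ref{B}(1). We have thus defined a vanishing problem.

We will use one observation for both kinds of right solutions. Let $\Phi$ be the functor $V\otimes_E-$ or $\Hom_E((-)^\vee,V)$. The modules $\Phi(K_i)$ are $C$-projective or $C$-injective. So if $\Phi(\bar\varphi)=0$ in $\D(C)$, then $\Phi(\bar\varphi)$ is null-homotopic. Taking components of a homotopy, we obtain $C$-linear maps $\eta,\eta',\eta'':\Phi(P_1)\to\Phi(P_2)$ such that
\begin{equation}\label{homotopy}
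\Phi(\varphi)=d\eta+\eta d+\Phi(f_2)\eta'+\eta''\Phi(f_1).
\end{equation}
Restricting to direct summands gives equations of the same form for $\varphi'$ and $\varphi''$.

\begin{lemma}\label{noproj}
There is no projective right solution.
\end{lemma}
\begin{proof}
Let $V$ be one. The modules $N_0$ and $K_i$ are iterated cones of projective left $E$-modules with zero differential, so tensoring with them preserves quasi-isomorphisms. As $E$ is hereditary, we may replace $V$ by its homology, which is a non-zero $E$-module. The modules $V\otimes_EK_i$ remain $C$-projective.

Since $V\otimes_EN_0$ is acyclic, $z_0$ and $y$ act bijectively. We use $z_0$ to identify $Ve_1$ and $Ve_2$ with a single space $W\neq0$. Then $\iota$ is the identity of $W^2$, and $a$ is an operator on $W^2$.

Consider \eqref{homotopy} for $\varphi'$. The components of $\eta$ between the first terms, and between the second terms, are given by $k$-linear maps $\eta_1,\eta_2:W^2\to W^2\otimes B$. Evaluate the equation at $w\otimes c_2$ for $w\in W^2$, and compare the coefficients of $u$ and $x$ in the second term. Modulo $W^2\otimes(bB+Bb)$, we get
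$$\eta_1(w)+\eta_2(w)\equiv w\otimes g,\qquad (a\otimes\sigma)\eta_1(w)+\eta_2(w)\equiv0 .$$
So the operators $\xi_n=(1\otimes\rho_n)\eta_1$ on $W^2$ satisfy
$$\xi_n(w)=a\,\xi_{n-1}(w)+\delta_{n0}\,w .$$

For each $w$, almost all $\xi_n(w)$ vanish. It follows that $\xi_n(w)=0$ for $n<0$ and $\xi_n(w)=a^n(w)$ for $n\ge0$. Thus $a$ is locally nilpotent. But $a$ restricts to the bijection $y$ on the subspace $W\oplus0$ of rows. So $W=0$, a contradiction.
\end{proof}

\begin{lemma}\label{noinj}
There is no injective right solution.
\end{lemma}
\begin{proof}
Let $V$ be one, and consider the differential right $E$-module $\widetilde V=\Hom_E(E^*,V)$. It is not acyclic, because $E$ has a finite coresolution by direct summands of finite direct sums of copies of $E^*$. For $\Phi=\Hom_E((-)^\vee,V)$, we have
$$\Phi(Ee_i\otimes c_jC)=\Hom_k(Cc_j,\widetilde Ve_i).$$
The $C$-action is $(\theta\cdot c)(c')=\theta(cc')$, and a map $\alpha\otimes c$ induces $\theta\mapsto\alpha\,\theta(-\,c)$. Likewise, $\Hom_E(N_0^*,V)\cong\widetilde V\otimes_EN_0$.

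These formulas are functorial in $\widetilde V$, preserve quasi-isomorphisms, and always give $C$-injective modules $\Phi(K_i)$. So we may replace $\widetilde V$ by its homology. Then $z_0$ and $\tilde a$ act bijectively. As before, we identify $\widetilde Ve_1$ and $\widetilde Ve_2$ with a space $W\ne0$. The operator $a$ on $W^2$ is the bijection $\tilde a:W^2\to W^3$ followed by a projection, so it is surjective.

Take $0\ne w_0\in W^2$, and extend it to a sequence $(w_n)_{n\in\mathbb Z}$ with $a(w_n)=w_{n-1}$. Define an element $\theta\in\Hom_k(Cc_2,W^2)$ of the first term of $\Phi(P(a,\iota))$ by $\theta(Bc_2)=0$ and
$$\theta(hu+h'x)=\sum_n\big(\rho_n(h)\,w_n+\rho_n(h')\,w_{n-1}\big)\qquad(h,h'\in B).$$
By Lemma~\ref{B}(2), $\Phi(f_1)\theta=0$ and $\theta\cdot b=0$. For each $h\in B$, we also have
$$a\,\theta(hu)+\theta(hx)=0\qquad\text{and}\qquad\theta\big(hu+\sigma(h)x\big)=0.$$
That is, $d\theta=0$ and $\theta\cdot(u+x)=0$.

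Apply \eqref{homotopy} for $\varphi''$ to $\theta$, take the component in the second term, and evaluate it at $c_1$. The left-hand side gives $\theta(gu)=w_0$. On the right-hand side, $\eta d\theta=0$ and $\eta''\Phi(f_1)\theta=0$. By the $C$-linearity of $\eta$ and $\eta'$, the remaining two summands give
\begin{align*}
(d\eta\theta)(c_1)&=(\eta\theta)(u+x)=\eta\big(\theta\cdot(u+x)\big)(c_2)=0,\\
(\Phi(f_2)\eta'\theta)(c_1)&=(\eta'\theta)(bc_1)=\eta'(\theta\cdot b)(c_1)=0.
\end{align*}
Thus $w_0=0$, a contradiction.
\end{proof}

\begin{lemma}\label{left}
There is an injective left solution.
\end{lemma}
\begin{proof}
Let $U$ and $W$ be vector spaces of dimension $2^{\aleph_0}$. The spaces $U[t]$ and $U[[t]]/U[t]$ have the same dimension as $W$. So we can identify $U[[t]]$ with the space of columns $W^2$ in such a way that $U[t]=0\oplus W$. Multiplication by $t$ is then a lower triangular matrix of operators on $W$. Its upper left entry is bijective, because $t$ acts bijectively on $U[[t]]/U[t]$.

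Define a left $E$-module $V$ with $e_1V=e_2V=W$ as follows. The arrow $z_0$ acts as the identity, and the matrix $a$ acts as $t$. The last column of $\tilde a$ acts as an isomorphism of $W$ onto the constants $U\subseteq U[[t]]$. Then $z_0$, $y$ and $\tilde a:W^3\to W^2$ act bijectively, so $\Hom_E(N_0,V)$ is acyclic.

The functors $\Hom_E(N_0,-)$ and $\Hom_E(K_i,-)$ preserve quasi-isomorphisms. Moreover, $V$ is quasi-isomorphic to an $E$-injective differential module, namely the cone of its injective resolution. So it suffices to prove that $\Hom_E(\bar\varphi,V)$ is null-homotopic. We will construct a null-homotopy of $\Hom_E(\varphi,V)$. Extended by zero to the cones, it is a null-homotopy of $\Hom_E(\bar\varphi,V)$.

For a power series $G=\sum_nt^n\gamma_n\in(c_iCc_j)[[t]]$, define a homomorphism of left $C$-modules
$$G^*:\Hom_k(c_iC,U[[t]])\to\Hom_k(c_jC,U[[t]]),\qquad (G^*\theta)(c)=\sum_nt^n\theta(\gamma_nc).$$
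The sum converges $t$-adically, and $(GG')^*=G'^*G^*$. Each summand $\Hom_E(P(\alpha,\alpha'),V)$ of $\Hom_E(P_i,V)$ is
$$\Hom_k(c_1C,U[[t]])\oplus\Hom_k(c_2C,U[[t]])$$
with the differential $(\alpha u+\alpha'x)^*$, where we read $\iota=1$ and $a=t$. Both $\varphi'$ and $\varphi''$ induce the map $(gu)^*$.

Now put
$$G=\sum_{n\ge0}t^n\sigma^n(g)\in B[[t]],\qquad\text{so that}\qquad G+t\sigma(G)=g .$$
Then
\begin{align*}
t\sigma(G)(u+x)+(u+tx)G&=gu,\\
\sigma(G)(tu+x)+(u+x)G&=gu .
\end{align*}
These identities say that $(t\sigma(G)c_1)^*\oplus(Gc_2)^*$ is a null-homotopy of $\Hom_E(\varphi',V)$, and that $(\sigma(G)c_1)^*\oplus(Gc_2)^*$ is a null-homotopy of $\Hom_E(\varphi'',V)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
There exists a countable left and right noetherian ring $R$ such that
\begin{enumerate}
\item all Gorenstein projective right or left $R$-modules are projective, and all Gorenstein flat right or left $R$-modules are flat;
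\item all Gorenstein injective right $R$-modules are injective;
\item some Gorenstein injective left $R$-module is not injective.
\end{enumerate}
In particular, $R$ is right virtually Gorenstein, but not left virtually Gorenstein.
\end{theorem}
\begin{proof}
Let $R$ be the ring given by Theorem~\ref{realization} for the vanishing problem above. By Lemmas~\ref{noproj}--\ref{left}, conditions (2) and (3) hold, and all Gorenstein projective right modules are projective. In particular, the sequences \eqref{gf} split, so all Gorenstein flat right modules are flat.

If $G$ is a Gorenstein flat left module, then $G^+$ is Gorenstein injective. By (2), $G^+$ is injective, so $G$ is flat. By Lemma~\ref{countable}, each Gorenstein projective left module is therefore flat. So it has finite projective dimension, and hence it is projective. This proves (1).

It follows that $\GP^{\perp_1}=\rmod R={}^{\perp_1}\GI$. On the other side, $\GP_\ell^{\perp_1}=\lmod R$, while ${}^{\perp_1}\GI_\ell\ne\lmod R$ by (3).
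\end{proof}

By Lemma~\ref{eht}(2), the pair $\GP\times\GI$ is balanced over this ring, but $\GP_\ell\times\GI_\ell$ is not. The balance cannot be restored by replacing $\GP_\ell$ with another class.

\begin{corollary}\label{nopartner}
Let $R$ be the ring from Theorem~\ref{main}. Then there is no balanced pair of the form $\mathcal F\times\GI_\ell$ in $\lmod R$.
\end{corollary}
\begin{proof}
Assume there is one. By \cite[\S5]{SS}, the class $\W={}^{\perp_1}\GI_\ell$ is thick and closed under direct limits. So it contains all flat left modules, and in particular all direct products of projective ones. By Lemma~\ref{eht}(3), $\W$ is closed under direct products. For $W\in\W$, the module $W^{++}$ is a direct summand of a reduced power of $W$ (see \cite{P}), so $W^{++}\in\W$. Hence $X^{++}\in\W$ whenever $X$ is a pure submodule or a pure quotient of a module in $\W$.

Let $X$ be such a pure submodule. As $R$ has pure global dimension $\le1$, the pure quotient $X^{++}/X$ is pure-injective. So it is a direct summand of its double character module, which lies in $\W$. By thickness, $X\in\W$. Thus $\W$ is definable.

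By Theorem~\ref{duality}, $\W^d$ is the middle term of a hereditary cotorsion triple in $\rmod R$. By Lemma~\ref{eht}(1) and Theorem~\ref{main}(1), the first term of this triple consists of projective modules. So $\W^d=\rmod R$ and $\W=\lmod R$, in contradiction with Theorem~\ref{main}(3).
\end{proof}

\begin{remark}
The ring of Theorem~\ref{main} is not artinian, since it has $B$ as a quotient. We do not know whether virtual Gorensteinness is left-right symmetric for all left and right artinian rings.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} A. Beligiannis, \emph{Cohen--Macaulay modules, (co)torsion pairs and virtually Gorenstein algebras}, J. Algebra \textbf{288} (2005), 137--211.

\bibitem{BR} A. Beligiannis, I. Reiten, \emph{Homological and homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. \textbf{188} (2007), no.~883.

\bibitem{BGH} D. Bravo, J. Gillespie, M. Hovey, \emph{The stable module category of a general ring}, arXiv:1405.5768.

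\bibitem{Chen} X.-W. Chen, \emph{Homotopy equivalences induced by balanced pairs}, J. Algebra \textbf{324} (2010), 2718--2731.

\bibitem{DLW} Z. Di, L. Liang, J. Wang, \emph{Virtually Gorenstein rings and relative homology of complexes}, J. Pure Appl. Algebra \textbf{227} (2023).

\bibitem{EJ} E. E. Enochs, O. M. G. Jenda, \emph{Relative Homological Algebra}, de Gruyter, Berlin, 2000.

\bibitem{EHT} S. Estrada, J. Hu, J. Trlifaj, \emph{Balanced pairs, virtually Gorenstein rings, and cotorsion torsion triples}, arXiv preprint, February 2026.

\bibitem{GT} R. G\"obel, J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{HJ} H. Holm, P. J{\o}rgensen, \emph{Covers, precovers, and purity}, Illinois J. Math. \textbf{52} (2008), 691--703.

\bibitem{HLZ} Y. Hua, S.-J. Li, C. Zhang, \emph{On the existence of Gorenstein injective covers}, arXiv:2610.18620.

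\bibitem{JL} C. U. Jensen, H. Lenzing, \emph{Model Theoretic Algebra}, Gordon and Breach, New York, 1989.

\bibitem{N} A. Neeman, \emph{Some adjoints in homotopy categories}, Ann. of Math. \textbf{171} (2010), 2143--2155.

\bibitem{P} M. Prest, \emph{Purity, Spectra and Localisation}, Cambridge Univ. Press, Cambridge, 2009.

\bibitem{RZ} C. M. Ringel, P. Zhang, \emph{Representations of quivers over the algebra of dual numbers}, J. Algebra \textbf{475} (2017), 327--360.

\bibitem{Rob} J. C. Robson, \emph{Idealizers and hereditary Noetherian prime rings}, J. Algebra \textbf{22} (1972), 45--81.

\bibitem{Rog} D. Rogalski, \emph{Idealizer rings and noncommutative projective geometry}, J. Algebra \textbf{279} (2004), 791--809.

\bibitem{SS} J. \v{S}aroch, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

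\bibitem{ZAD} F. Zareh-Khoshchehreh, M. Asgharzadeh, K. Divaani-Aazar, \emph{Gorenstein homology, relative pure homology and virtually Gorenstein rings}, J. Pure Appl. Algebra \textbf{218} (2014), 2356--2366.

\end{thebibliography}

\end{document}
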